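# Spin Dynamics of Strongly Interacting 1D Gases under Non-adiabatic Driving

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an effective Hamiltonian, with rigorous error bounds, for a one-dimensional multicomponent gas with contact coupling $g$ in a smooth time-dependent trap. It describes spinless fermions coupled to a spin chain whose exchange coefficients are operators, given by the trap force. For any trap of finite depth that changes at a bounded rate, it is accurate for $t\ll|g|^{4/3}$, beyond the spin-exchange time $t\sim|g|$. For drives of bounded total variation it is accurate for $t\ll g^2$. We use it to obtain a necessary and sufficient condition for the validity of the known mapping onto a time-dependent Heisenberg model. As examples, we treat slow drives, periodic drives and quenches. In a harmonic trap the known mapping fails after every frequency ramp that leaves the cloud breathing.

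*Introduction.* — Strong interactions in one dimension (1D) can make a many-body problem simpler. Impenetrable particles move like ideal spinless fermions, in static as well as time-dependent traps [1]. At large but finite coupling $g$, neighboring particles also exchange their spins at a rate of order $1/g$. A static trap then realizes a Heisenberg chain [2], as has been observed with a few atoms [3].

Volosniev, Hammer and Zinner (VHZ) extended this mapping to driven traps [4]. They evaluate the exchange coefficients on the time-dependent wave function of the spinless fermions. Their scaling law for harmonic traps underlies, for example, a recent proposal to speed up spin dynamics [5]. However, their derivation assumes that a remainder in the wave function stays of order $1/g$. The spins need a time of order $|g|$ to move, and the remainder is not controlled for that long.

The closest work that goes further is by Yang and Pu [6]. They couple spin and motion through a singular $p$-wave pseudopotential, and use first-order perturbation theory to assign a spin chain to each low-lying level of a static harmonic trap. Rigorous results are available for ground-state energies of dilute gases [7]. To our knowledge, no effective model for a driven trap has been justified on the spin time scale.

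In this paper, we construct such a model and bound its error. The drive need not be slow or weak, the coupling may have either sign, and the basic bound is polynomial in the particle number. The VHZ chain turns out to be the mean-field approximation to this model. We show that it is valid if and only if the momentum exchanged between neighbors has fluctuations $o(|g|)$.

To illustrate the results, we prove the VHZ mapping for slow drives and for nondegenerate Floquet states, and we find what replaces it after a quench. All proofs are in the Supplemental Material.

*Formulation.* — We consider $N\ge2$ identical fermions or bosons with $n\ge2$ internal states, and set $\hbar=m=1$:

$$
H_g(t)=-\tfrac12\Delta+U(x,t)+g\sum_{i<l}\delta(x_i-x_l),\qquad U=\sum_{i=1}^N V(x_i,t).\tag{1}
$$

A state is determined by its restriction to the sector $\mathcal C=\{x_1<\dots<x_N\}$, where it takes values in the spin space $\Sigma=(\mathbb C^n)^{\otimes N}$. States are normalized on $\mathcal C$. Let $P_j$ exchange spins $j$ and $j+1$, and put $\Pi_j=(1\mp P_j)/2$, with the upper sign for fermions. The interaction is equivalent to the boundary conditions

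$$
g\Psi=\Pi_j(\partial_{j+1}-\partial_j)\Psi\qquad\text{at }x_j=x_{j+1}.\tag{2}
$$

The trap has the form

$$
V(x,t)=\tfrac12\omega^2(t)x^2+w(x,t),\tag{3}
$$

where $w$ and its spatial derivatives $w',w''$ are uniformly bounded. We treat two cases:

- **(A)** Traps of finite depth, $\omega\equiv0$.
- **(B)** Harmonic confinement, with $\omega(t)$ between two positive constants.

The time dependence is piecewise smooth in these norms, and jumps are allowed. The protocol may depend on $g$, provided the bounds do not. We write $\mathcal V(t)$ for the total variation of $(\omega^2,w,w')$ on $[0,t]$, in the supremum norm.

*Initial state.* — Let $H_F(t)=-\frac12\Delta+U$ with Dirichlet conditions on $\mathcal C$. This is the Hamiltonian of spinless fermions, and $\mathcal U_F(t)$ denotes its propagator. We start from $\Psi(0)=\Phi_0\otimes a$. Here $a\in\Sigma$ is a unit vector and $\Phi_0$ is any fixed normalized function in the domain of $H_F(0)$. By unitarity, a correction of order $1/g$ to this state does not affect the error estimates below.

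With $\Phi(t)=\mathcal U_F(t)\Phi_0$, the VHZ mapping asserts that $\Psi(t)\approx\Phi(t)\otimes u(t)a$, where $u(t)$ is the propagator of

$$
h(t)=-\frac2g\sum_{j=1}^{N-1}\alpha_j(t)\Pi_j,\qquad
\alpha_j(t)=\int_{x_j=x_{j+1}}|\partial_j\Phi(t)|^2 .\tag{4}
$$

The integral runs over the $N-1$ independent ordered coordinates. In the notation of Ref. [4], $J_j=-\alpha_j/g$.

*Time dynamics.* — The effective Hamiltonian is suggested by the familiar analogy between contact interactions and hard rods [8]. By Eq. (2), particles $j$ and $j+1$ behave like rods of spin-dependent length $-2\Pi_j/g$. Removing these lengths displaces the particles and changes their potential energy.

Let $d_j\in\mathbb R^N$ have components $j/N-1$ for $i\le j$ and $j/N$ for $i>j$. This vector opens the $j$th gap by one unit at fixed center of mass. We define

$$
H_{\rm eff}=H_F+B,\qquad B=-\frac2g\sum_jF_j\Pi_j,\qquad
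F_j=d_j\cdot\nabla U=\frac1N\sum_{i\le j<l}\big[V'(x_l,t)-V'(x_i,t)\big].\tag{5}
$$

The perturbation $B$ is an ordinary matrix-valued potential, and in case (A) it is bounded.

**Result 1.** *Let $g\ne0$ and $\varepsilon=N^2/|g|$. Let $\Psi$ evolve with $H_g$. Let $\psi$ evolve with $H_{\rm eff}$ from a normalized state in the domain of $H_F(0)$. Then*

$$
\|\Psi(t)-\psi(t)\|\le\|\Psi(0)-\psi(0)\|+C_0\varepsilon\big(\|\nabla\psi(0)\|+\|\nabla\psi(t)\|\big)+C_0\varepsilon^2\int_0^t\Lambda\,dt',\tag{6}
$$

*where $\Lambda=\big\||\nabla U|\,|\nabla\psi|\big\|+N\|V''\|_\infty$ and $C_0$ is an absolute constant. In particular, for $\Psi(0)=\psi(0)=\Phi_0\otimes a$ and $|g|\ge1$,*

$$
\|\Psi(t)-\psi(t)\|\le C\Big(\frac1{|g|}+\frac t{g^2}\Big)\times
\begin{cases}\sqrt{1+\mathcal V(t)}&\text{(A)},\\[2pt] e^{C\mathcal V(t)}&\text{(B)}.\end{cases}\tag{7}
$$

From here on, $C$ and $c$ are positive constants that may depend on $N$, $n$, $\Phi_0$ and the bounds on the trap, but not on $g$ or $t$.

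In case (A), every drive with a bounded rate of change has $\mathcal V(t)=O(t)$. The error is then $O(|g|^{-1/2})$ at $t\sim|g|$, and it stays small for $t\ll|g|^{4/3}$. This includes resonant drives that heat the gas.

If $\mathcal V$ is bounded, the error is small for $t\ll g^2$ in both cases. This range is optimal for $H_{\rm eff}$. For $g<0$ the same bounds control the metastable super-Tonks gas [8].

The connection with Eq. (4) comes from momentum balance in the ideal Fermi gas. With $p=-i\nabla$ and averages taken in $\Phi(t)$,

$$
\alpha_j(t)=\langle F_j\rangle+\frac d{dt}\langle d_j\cdot p\rangle .\tag{8}
$$

Up to a total derivative, the VHZ chain is therefore obtained by replacing each $F_j$ by its mean. For a stationary state Eq. (8) gives $\alpha_{i-1}-\alpha_i=\langle V'(x_i)\rangle$, with $\alpha_0=\alpha_N=0$. Yang and Pu observed this relation numerically for the harmonic trap [6].

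To decide when the replacement is allowed, we introduce

$$
I_j(t)=\int_0^t\mathcal U_F^\dagger F_j\,\mathcal U_F\,dt',\qquad
\xi_j(t)=\big(I_j(t)-\langle\Phi_0|I_j(t)|\Phi_0\rangle\big)\Phi_0 .\tag{9}
$$

Apart from the change of $d_j\cdot p$, the operator $I_j$ is the momentum passed from particle $j$ to particle $j+1$ in collisions. The norm $\|\xi_j\|$ is its standard deviation.

Fix $s_0>0$ and let $T=s_0|g|$. Constants may now also depend on $s_0$. Define

$$
\sigma=\max_j\sup_{t\le T}\|\xi_j(t)\|,\qquad
\mathcal E=\sup_{t\le T}\ \sup_{\|a\|=1}\|\Psi(t)-\Phi(t)\otimes u(t)a\| .\tag{10}
$$

Thus $\mathcal E$ is the error of the VHZ mapping, while $\sigma$ involves only noninteracting fermions. In case (A) we assume $\mathcal V(T)=o(g^2)$ and set $\eta=\sqrt{1+\mathcal V(T)}/|g|$. In case (B) we assume $\mathcal V(T)\le C$ and set $\eta=1/|g|$.

**Result 2.** *For large $|g|$,*

$$
\begin{aligned}
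c\,\sigma/|g|-C\eta\ &\le\ \mathcal E\ \le\ C\sigma/|g|+C\eta&&\text{(A)},\\
c\,(\sigma/g)^2-C\eta\ &\le\ \mathcal E\ \le\ C\sqrt{\sigma/|g|}+C\eta&&\text{(B)}.
\end{aligned}\tag{11}
$$

*Hence the VHZ mapping becomes exact as $|g|\to\infty$ if and only if $\sigma=o(|g|)$. For fermions, this is also equivalent to the reduced spin state becoming pure, uniformly in $t\le T$ and $a$.*

The last statement shows that a failure cannot be repaired by adjusting the exchange coefficients. When the criterion is violated, no Hamiltonian acting on the spins alone describes the fermions' spin dynamics.

*Discussion.* — We first consider a slow drive, in which the trap is a fixed smooth function of $t/|g|$. Suppose that $\Phi_0$ belongs to a level that remains isolated and nondegenerate. Then $\mathcal E=O(1/|g|)$. This justifies the VHZ mapping when the motion is adiabatic but the spin dynamics is not.

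Next, consider a protocol that does not depend on $g$. After a time $t_0$, let the trap be static or, in case (A), periodic with period $\tau$. Let $\mathcal P_\nu$ project onto the eigenspaces of the final $H_F$, or of its one-period propagator. We assume $\sum_\nu\mathcal P_\nu\Phi(t_0)=\Phi(t_0)$, which is automatic in case (B). Put

$$
\bar F_j=\sum_\nu\mathcal P_\nu\Big[\frac1\tau\int_{t_0}^{t_0+\tau}\mathcal U_F^\dagger(t,t_0)F_j\,\mathcal U_F(t,t_0)\,dt\Big]\mathcal P_\nu .
$$

For a static trap this is simply $\sum_\nu\mathcal P_\nu F_j\mathcal P_\nu$.

**Result 3.** *As $|g|\to\infty$, uniformly for $t_0\le t\le T$,*

$$
\Psi(t)=\mathcal U_F(t,t_0)\exp\Big(\frac{2it}g\sum_j\bar F_j\Pi_j\Big)\,\Phi(t_0)\otimes a+o(1).\tag{12}
$$

*If the populated levels are nondegenerate, with eigenvectors $\phi_\nu$, the reduced spin state is*

$$
\rho(t)=\sum_\nu W_\nu\,e^{-ith_\nu}|a\rangle\langle a|e^{ith_\nu}+o(1),\qquad
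h_\nu=-\frac2g\sum_j\langle\phi_\nu|\bar F_j|\phi_\nu\rangle\Pi_j,\tag{13}
$$

*where $W_\nu=|\langle\phi_\nu|\Phi(t_0)\rangle|^2$.*

A nondegenerate Floquet state thus carries a single Heisenberg chain, however strong the drive. A superposition carries a statistical mixture of chains. For a static trap, Eq. (13) justifies the multi-branch picture of Ref. [6] on the spin time scale.

Finally, take $w=0$ and start from the ground state. Change the frequency from $\omega_0$ to $\omega_1$ by any fixed ramp that ends at $t_0$. The scaling solution [4,9] has the form

$$
\Phi(t_0)\propto\prod_{i<l}(x_l-x_i)\,e^{-\kappa|x|^2/2},\qquad\operatorname{Re}\kappa>0 .
$$

The number $q=|\kappa-\omega_1|^2/|\kappa+\omega_1|^2<1$ measures the residual breathing. For a sudden jump, $\kappa=\omega_0$.

According to Ref. [4], a change of frequency only rescales the clock of the spin chain. We find that, **for every $N\ge2$, this holds on the spin time scale if and only if $q=0$.** For $q>0$ the error $\mathcal E$ stays bounded away from zero as $|g|\to\infty$. The energy remains of order one, so this failure is distinct from the high-energy breakdown anticipated in Ref. [4].

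For two fermions prepared as $\uparrow\downarrow$, the limiting probability of finding $\downarrow\uparrow$ is

$$
P_{\rm swap}=(1-q)^{3/2}\sum_{\nu\ge0}b_\nu q^\nu\sin^2(b_\nu\theta),\qquad
b_\nu=\frac{(3/2)_\nu}{\nu!},\qquad \theta=\sqrt{\frac{2\omega_1^3}\pi}\,\frac tg,\tag{14}
$$

where $(\cdot)_\nu$ is the rising factorial. The VHZ chain predicts a single sine squared, and hence perfect swaps. In Eq. (14) the first two frequencies are $b_0=1$ and $b_1=3/2$. Since $\sin^2\theta$ and $\sin^2(3\theta/2)$ never equal one together, a perfect swap is impossible for $q>0$.

*Conclusions.* — We have shown that a driven, strongly interacting 1D gas is governed by the regular Hamiltonian (5) up to and beyond the spin time scale. It reduces to a time-dependent Heisenberg model exactly when the fluctuations of the exchanged momentum are $o(|g|)$. A proposed protocol for spin simulation or state transfer can therefore be tested within the ideal Fermi gas.

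The proofs require a spin-independent coupling and a bounded $V''$. They do not cover the hard walls and delta barrier of the second example in Ref. [4]. For a harmonic trap under sustained driving, Eq. (6) holds, but a useful estimate needs separate control of the energy growth. Our errors are measured in the many-body norm, and local observables of a large system may be less sensitive.

## Supplemental Material

We use the standard existence theorems for propagators of semibounded Hamiltonians that depend smoothly on time and have a fixed operator or form domain [10]. The operator domain of $H_{\rm eff}$ and the form domain of $H_g$ are fixed, and the respective propagators preserve them. The value of the absolute constant $C_0$ may change from line to line.

*An exact intertwiner for the kinetic energy.* — Maps from free to interacting wave functions are well known without a trap [11]. We construct one whose commutator with the trap can be estimated. Let

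$$
R_j(\lambda)=(g+i\lambda\Pi_j)^{-1}(g-i\lambda\Pi_j)=\frac{g\pm i\lambda P_j}{g+i\lambda}.
$$

These are Yang's matrices [12]. They commute for non-adjacent indices, and they satisfy $R_j(\lambda)R_j(-\lambda)=1$ and

$$
R_j(\lambda)R_{j+1}(\lambda+\lambda')R_j(\lambda')=R_{j+1}(\lambda')R_j(\lambda+\lambda')R_{j+1}(\lambda).
$$

Let $s_j$ exchange the components $k_j$ and $k_{j+1}$ of $k\in\mathbb R^N$. By these identities, the maps $(\mathcal T_jG)(k)=R_j(k_j-k_{j+1})G(s_jk)$ generate an action of the permutation group on matrix-valued functions. Define $G$ as the group average of the constant function $1$. Then

$$
G(s_jk)=R_j(k_{j+1}-k_j)G(k),\qquad G(0)=1.\tag{S1}
$$

Moreover, $G$ is an average of products of at most $N(N-1)/2$ factors of the form $R_j(k_i-k_l)$.

Fix a smooth function $\chi$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$, and set $K=1/(4\varepsilon)$. Extend $\psi$ from $\mathcal C$ to a function $\tilde\psi$ that is antisymmetric in $x$, without permuting spin indices. Define

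$$
\Omega\psi=\big[G(p)\,\chi(|p|/K)\,\tilde\psi\big]\Big|_{\mathcal C}.
$$

This operator is bounded and independent of time, and $\Omega\psi$ is smooth.

By Eq. (S1), the matrix $[g-i(k_{j+1}-k_j)\Pi_j]G(k)$ is even under $s_j$. So is $e^{ik\cdot x}$ when $x_j=x_{j+1}$. The Fourier transform of $\tilde\psi$ is odd, and hence $\Omega\psi$ satisfies Eq. (2) exactly.

The multiplier commutes with $\Delta$ and preserves polynomially weighted $L^2$ spaces. For $\psi$ in the domain of $H_F$, it follows that $\Omega\psi$ is in the domain of $H_g$ and

$$
(H_g\Omega-\Omega H_F)\psi=[U,\Omega]\psi.\tag{S2}
$$

*Expansion of the intertwiner.* — Write $G(k)=\sum_{m\ge0}\Gamma_mk^{\otimes m}$, with constant linear maps $\Gamma_m:(\mathbb C^N)^{\otimes m}\otimes\Sigma\to\Sigma$. We have

$$
R_j(\lambda)=1+2\Pi_j\sum_{m\ge1}(-i\lambda/g)^m,
$$

and each linear form $k_i-k_l$ has norm $\sqrt2$. Therefore $\|\Gamma_m\|$ is at most the coefficient of $z^m$ in

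$$
\Big(\frac{1+\sqrt2z/|g|}{1-\sqrt2z/|g|}\Big)^{N(N-1)/2}.
$$

At $z=1/(2\varepsilon)$ this function is smaller than $3$. Hence

$$
\|\Gamma_m\|\le3(2\varepsilon)^m=3(2K)^{-m}.\tag{S3}
$$

Write the linear term of $G$ as $i\beta\cdot k/g$, with matrices $\beta_i$. The first order of Eq. (S1) gives $\beta_{j+1}-\beta_j=2\Pi_j$. Since $G$ depends only on differences of momenta, $\sum_i\beta_i=0$. Thus $\beta=2\sum_j\Pi_jd_j$, and

$$
\Gamma_1(i\nabla U\otimes\psi)=-g^{-1}(\beta\cdot\nabla U)\psi=B\psi.\tag{S4}
$$

*Commutator estimate.* — Put $A_m(k)=k^{\otimes m}\chi(|k|/K)$. Its derivatives of order $r\le3$ along unit vectors are bounded by $C_0(m+1)^rK^{m-r}$, independently of $N$. The mean value theorem gives, in $L^2(\mathbb R^N)$,

$$
\|(A_m(p)-\delta_{m0})\tilde\varphi\|\le C_0(m+1)K^{m-1}\|\nabla\tilde\varphi\|\tag{S5}
$$

for every $\varphi\in H^1_0(\mathcal C;\Sigma)$.

For the commutator, first consider a smooth, compactly supported, vector-valued multiplier $A$ in one variable. Let $\check A$ be its convolution kernel. The kernel of $[V,A(p)]$ is $\check A(x-y)[V(x)-V(y)]$. Taylor's formula at $y$ and Young's inequality give

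$$
\big\|[V,A(p)]-iA'(p)V'\big\|\le\tfrac12\|V''\|_\infty\int y^2|\check A(y)|\,dy .
$$

By the Cauchy–Schwarz inequality with weight $1+K^2y^2$, the integral is at most $C_0K^{-1/2}(\|A''\|_2+K\|A'''\|_2)$.

Apply this to $A_m$ in the variable $k_i$, with the other momenta as parameters. The support has length at most $2K$, so the remainder is bounded by $C_0(m+1)^3K^{m-2}\|V''\|_\infty$.

After summation over $i$, the main term is $i\,DA_m(p)f$, where $f=\nabla U\otimes\tilde\psi$ and $DA_m$ is the differential of $A_m$. We have

$$
DA_m(0)=\delta_{m1}\,\mathrm{Id},\qquad \|DA_m(k)-DA_m(0)\|\le C_0(m+1)^2K^{m-2}|k|,
$$

and also

$$
\|\nabla f\|\le\big\||\nabla U||\nabla\tilde\psi|\big\|+\sqrt N\,\|V''\|_\infty\|\tilde\psi\|.
$$

Consequently,

$$
\big\|[U,A_m(p)]\tilde\psi-i\delta_{m1}f\big\|\le C_0(m+1)^3K^{m-2}\Big(\big\||\nabla U||\nabla\tilde\psi|\big\|+N\|V''\|_\infty\|\tilde\psi\|\Big).\tag{S6}
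$$

On the functions in Eqs. (S5) and (S6), a permutation of the coordinates only permutes tensor components and changes a sign. Their pointwise norms are therefore symmetric in $x$. Both inequalities thus hold on $\mathcal C$ with the same constants, and no factor $N!$ is lost.

We now apply $\Gamma_m$ pointwise on $\mathcal C$ and sum over $m$. By Eq. (S3), the series converge like $\sum_m(m+1)^32^{-m}$. Using Eq. (S4), we obtain

$$
\|(\Omega-1)\varphi\|\le C_0\varepsilon\|\nabla\varphi\|,\qquad
\|([U,\Omega]-B)\psi\|\le C_0\varepsilon^2\Lambda.\tag{S7}
$$

*Proof of Result 1.* — By Eq. (S2),

$$
(H_g\Omega-\Omega H_{\rm eff})\psi=([U,\Omega]-B)\psi+(1-\Omega)B\psi .
$$

The function $B\psi$ lies in $H_0^1$, and Eqs. (S3) and (S4) give $\|\nabla(B\psi)\|\le6\varepsilon\Lambda$. By Eq. (S7), the right side has norm at most $C_0\varepsilon^2\Lambda$. Duhamel's formula then yields

$$
\|\Psi(t)-\Omega\psi(t)\|\le\|\Psi(0)-\Omega\psi(0)\|+C_0\varepsilon^2\int_0^t\Lambda\,dt'.
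$$

Removing $\Omega$ at both ends with Eq. (S7) proves Eq. (6).

In case (A), the energy $\langle H_{\rm eff}\rangle$ changes by at most $C\mathcal V(t)$, and $U$, $\nabla U$ and $B$ are bounded. Hence

$$
\|\nabla\psi\|+\Lambda\le C\sqrt{1+\mathcal V(t)}.\tag{S8}
$$

In case (B), choose a constant $\gamma$ with $H_{\rm eff}+\gamma\ge1$. The norm $\|(H_{\rm eff}+\gamma)\psi\|$ is uniformly equivalent to $\|(-\Delta+|x|^2)\psi\|$. Its logarithmic growth rate is at most $\|\dot H_{\rm eff}(H_{\rm eff}+\gamma)^{-1}\|\le C\dot{\mathcal V}$. A jump of size $\delta\mathcal V$ multiplies it by at most $1+C\delta\mathcal V$. The oscillator norm controls all quadratic expressions in $x$ and $p$, so

$$
\|\nabla\psi\|+\big\||x|^2\psi\big\|+\Lambda\le Ce^{C\mathcal V(t)}.\tag{S9}
$$

These bounds prove Eq. (7). They also hold for $\Phi(t)$. ∎

To see that the term $t/g^2$ is necessary, take $N=2$, $V=x^2/2$, $g>0$ and $\Pi_1=1$. In the coordinate $r=x_2-x_1$, the relative part of $H_{\rm eff}$ is

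$$
-\partial_r^2+\tfrac14(r-2/g)^2-g^{-2}.
$$

Shift its ground state by $2/g$. The result $f$ solves the oscillator equation with energy $E_{\rm eff}+g^{-2}$ and vanishes at $r=-2/g$. Thus $f(0)/f'(0)=2/g+O(g^{-3})$, whereas Eq. (2) requires exactly $2/g$. The level depends smoothly on this ratio, so the exact energy is $E_{\rm eff}+g^{-2}+O(g^{-3})$. The phase error is therefore of order $t/g^2$.

*Proof of Eq. (8).* — For a constant vector $d$, integration by parts with Dirichlet conditions gives

$$
\frac d{dt}\langle d\cdot p\rangle=-\langle d\cdot\nabla U\rangle-\frac12\int_{\partial\mathcal C}|\partial_{\mathbf n}\Phi|^2\,d\cdot\mathbf n\;dS .
$$

On the face $x_l=x_{l+1}$, the outward normal is $\mathbf n=(e_l-e_{l+1})/\sqrt2$. There $|\partial_{\mathbf n}\Phi|^2=2|\partial_l\Phi|^2$, and $dS$ is $\sqrt2$ times the measure in Eq. (4). Since $d_j\cdot\mathbf n=-\delta_{jl}/\sqrt2$, the boundary term for $d=d_j$ contributes $+\alpha_j$. ∎

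*Proof of Result 2.* — We repeatedly compare propagators by integration by parts, a standard device reviewed in Ref. [13]. Write $\|\cdot\|_*$ for the supremum of the operator norm over $t\le T$.

Let $\bar u$ be the propagator of $\bar h=\langle\Phi|B|\Phi\rangle$. By Eqs. (8), (S8) and (S9),

$$
\Big\|\int_0^t(h-\bar h)\,dt'\Big\|\le C\eta,\qquad \int_0^T\|\bar h\|\,dt\le C .
$$

Since $\alpha_j\ge0$, Eq. (8) also gives $\int_0^T\|h\|\,dt\le C$. Integrating by parts in $u^\dagger\bar u-1=i\int_0^tu^\dagger(h-\bar h)\bar u\,dt'$ yields $\|u-\bar u\|_*\le C\eta$.

Define linear maps on $\Sigma$ by

$$
Xa=\mathcal U_F^\dagger\psi-\Phi_0\otimes\bar ua,\qquad
\Xi a=-\frac2g\sum_j\xi_j\otimes\Pi_ja,\qquad
Y=\int_0^t\dot\Xi\,\bar u\,dt'.
$$

By Result 1, $\mathcal E$ and $\|X\|_*$ differ by at most $C\eta$. With $B_I=\mathcal U_F^\dagger B\,\mathcal U_F$, we have $B_I(\Phi_0\otimes a)=\Phi_0\otimes\bar ha+\dot\Xi a$. Therefore

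$$
iX(t)=\int_0^tB_IX\,dt'+Y(t).\tag{S10}
$$

The squared Hilbert–Schmidt norm of $\Xi$ is

$$
\frac4{g^2}\sum_{j,l}\langle\xi_j|\xi_l\rangle\operatorname{tr}(\Pi_j\Pi_l).
$$

The traceless parts of the $\Pi_j$ are nonzero and mutually orthogonal, so the matrix $\operatorname{tr}(\Pi_j\Pi_l)$ is positive definite. Thus $\|\Xi\|_*$ is comparable to $\sigma/|g|$. Integration by parts in $Y=\int\dot\Xi\bar u$ and in $\Xi=\int\dot Y\bar u^\dagger$ now gives

$$
c\,\sigma/|g|\le\|Y\|_*\le C\sigma/|g|.\tag{S11}
$$

In case (A), $\|B_I\|\le C/|g|$. Equation (S10) gives $\|Y\|_*\le C\|X\|_*$ directly, and $\|X\|_*\le C\|Y\|_*$ by Gronwall's inequality.

In case (B), $|B|\le C(1+|x|)/|g|$. The Cauchy–Schwarz inequality and Eq. (S9) give $\|B_IXa\|\le C\|Xa\|^{1/2}/|g|$ for unit $a$. Since $\|X\|\le2$, Eq. (S10) implies $\|Y\|_*\le C\|X\|_*^{1/2}$. Conversely,

$$
\frac d{dt}\|Xa\|^2=2\operatorname{Im}\langle Xa|\dot Ya\rangle,\qquad\|\dot X\|\le C/|g|.
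$$

Integration by parts gives $\|X\|_*^2\le C\|Y\|_*$. Together with Eq. (S11), these estimates prove Eq. (11).

It remains to prove the statement about purity. Clearly $\mathcal E\to0$ implies it. For the converse, let $a_0$ be the state with all spins in the first component. For fermions, $\Phi(t)\otimes a_0$ is an exact solution, and the projection onto $a_0$ commutes with $H_g$.

Take a unit vector $a\perp a_0$. By assumption, the evolution of $\Phi_0\otimes(a_0+a)$ is within $o(1)$ of a product vector. Its $a_0$ component is exactly $\Phi(t)$, so the spatial factor of that product is proportional to $\Phi(t)+o(1)$. By linearity and Result 1,

$$
(1-|\Phi\rangle\langle\Phi|)\psi=o(1)
$$

uniformly in time and in the initial spin state.

The spin vector $v=\langle\Phi|\psi\rangle$ therefore satisfies $i\dot v=\bar hv+o(1/|g|)$. Hence $v=\bar ua+o(1)$, and $\mathcal E\to0$. ∎

*Slow drives.* — We use the usual adiabatic correction. Let $\phi$ be the real normalized instantaneous eigenfunction, with energy $E$, and put $Q=1-|\phi\rangle\langle\phi|$. Let $i\dot v=\langle\phi|B|\phi\rangle v$ with $v(0)=a$, and set

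$$
z=e^{-i\int_0^tE\,dt'}(\phi\otimes v+z_1),\qquad
z_1=(H_F-E)^{-1}Q\big[i\dot\phi\otimes v-B(\phi\otimes v)\big].
$$

The gap and the smoothness give $z_1=O(1/|g|)$ in the graph norm of $H_F$, and $\dot z_1=O(g^{-2})$. Direct substitution gives

$$
\|(i\partial_t-H_{\rm eff})z\|=\|i\dot z_1-Bz_1\|=O(g^{-2}).
$$

Thus $\psi=e^{-i\int E}\phi\otimes v+O(1/|g|)$ for $t\le T$.

The same argument with $B=0$ gives $\Phi=e^{-i\int E}\phi+O(1/|g|)$. Hence $\bar h-\langle\phi|B|\phi\rangle=O(g^{-2})$, and $v=\bar ua+O(1/|g|)$. Since $\mathcal V(T)$ is bounded, $\mathcal E=O(1/|g|)$. ∎

*Proof of Result 3.* — By Result 1, it suffices to treat $H_{\rm eff}$. The term $B$ changes the state by $O(1/|g|)$ during $[0,t_0]$, so we may set $t_0=0$. By linearity and unitarity, it is enough to consider an initial unit vector $z_0$ in a single space $\mathcal H_\nu=\operatorname{Ran}\mathcal P_\nu\otimes\Sigma$.

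Let $\bar B=-(2/g)\sum_j\bar F_j\Pi_j$. Restricted to $\mathcal H_\nu$, the operators $gB_I(t)$ and $g\bar B$ are uniformly bounded and independent of $g$. In case (B) this uses the finite dimension of $\mathcal H_\nu$.

For $\zeta\in\mathcal H_\nu$, von Neumann's mean ergodic theorem gives

$$
\frac1t\int_0^tgB_I\zeta\,dt'\longrightarrow g\bar B\zeta\qquad(t\to\infty).
$$

Hence $L(t)=\int_0^t(B_I-\bar B)\,dt'$ tends to zero as $|g|\to\infty$, uniformly for $t\le T$ and on compact subsets of $\mathcal H_\nu$.

Let $y=\mathcal U_F^\dagger\psi$ and $z=e^{-it\bar B}z_0$. Then $\frac d{dt}\langle y|z\rangle=i\langle y|\dot Lz\rangle$, so

$$
\langle y|z\rangle-1=i\langle y|Lz\rangle-i\int_0^t\big(\langle\dot y|Lz\rangle+\langle y|L\dot z\rangle\big)\,dt'.
$$

Here $\|\dot y\|\le C/|g|$, while $z$ and $g\dot z$ stay in fixed compact subsets of $\mathcal H_\nu$. The right side therefore tends to zero, which proves Eq. (12). Tracing out the motion gives Eq. (13). ∎

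If only one nondegenerate level is populated, the same ergodic limit gives $\xi_j(t)=o(t)$. Result 2 then shows that $\mathcal E\to0$.

*Harmonic trap.* — The case $q=0$ is covered by the last remark. For $q>0$, put $\mu=N^2/2$ and consider the normalized breathing states

$$
\phi_\nu\propto\prod_{i<l}(x_l-x_i)\,L_\nu^{(\mu-1)}(y)\,e^{-y/2},\qquad y=\omega_1|x|^2 .
$$

They have distinct energies $\omega_1(\mu+2\nu)$, and the radial weight is $y^{\mu-1}e^{-y}$. We use the generating function

$$
\sum_\nu L_\nu^{(\mu-1)}(y)\,\zeta^\nu=(1-\zeta)^{-\mu}e^{-y\zeta/(1-\zeta)},\qquad\zeta=\frac{\kappa-\omega_1}{\kappa+\omega_1}.
$$

It expands $\Phi(t_0)$ in the $\phi_\nu$, with weights

$$
W_\nu=(1-q)^\mu\,\frac{(\mu)_\nu}{\nu!}\,q^\nu .\tag{S12}
$$

The function $F_j=\omega_1^2\,d_j\cdot x$ is positive on $\mathcal C$ and homogeneous of degree one. Thus $f_\nu=\langle\phi_\nu|F_j|\phi_\nu\rangle$ is a fixed positive multiple of the mean of $\sqrt y$. Using $L_1^{(\mu-1)}=\mu-y$, we find

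$$
\frac{f_1}{f_0}=\frac{\mu^2-2\mu(\mu+\frac12)+(\mu+\frac12)(\mu+\frac32)}\mu=1+\frac3{2N^2}.
$$

The corresponding ratio for the purely internal breathing mode appears in Ref. [6].

Since $F_j$ is bounded relative to $H_F^{1/2}$, the ergodic limit extends from finite sums of eigenstates to $\Phi(t_0)$. Let $\bar f=\sum_\nu W_\nu f_\nu$. Each energy level contains at most one $\phi_\nu$, so Bessel's inequality gives

$$
\lim_{t\to\infty}\frac{\|\xi_j(t)\|^2}{t^2}=\|(\bar F_j-\bar f)\Phi(t_0)\|^2\ge\sum_\nu W_\nu(f_\nu-\bar f)^2\ge W_0W_1(f_1-f_0)^2>0 .
$$

Hence $\sigma\ge c|g|$ for large $|g|$, and Result 2 gives $\liminf\mathcal E>0$.

For $N=2$, the operator $F_1=\omega_1^2r/2$ acts only on the relative coordinate. Therefore $\bar F_1$ is diagonal in the relative eigenstates

$$
r\,L_\nu^{(1/2)}(\omega_1r^2/2)\,e^{-\omega_1r^2/4}.
$$

Their weights are given by Eq. (S12) with $\mu=3/2$.

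By Eq. (8), the diagonal element of $F_1$ equals the squared slope of the normalized state at $r=0$. Both $L_\nu^{(1/2)}(0)$ and the squared norm of this polynomial, relative to $\nu=0$, equal $b_\nu$. The diagonal element is thus $b_\nu\sqrt{2\omega_1^3/\pi}$.

By Eq. (12), the singlet acquires the phase $e^{2ib_\nu\theta}$ relative to the triplet. The swap probability in level $\nu$ is then $\sin^2(b_\nu\theta)$, and summing with the weights gives Eq. (14). ∎
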